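\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\VVV}{\mathcal{V}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{theoremb}{Theorem}
\renewcommand{\thetheoremb}{B}

\newenvironment{proof}{\textsc{Proof. }}{\hspace*{\fill}$\boxtimes$\par\medskip}

\begin{document}

\title{A short proof of the dimension formula for simultaneous
approximation on the three dimensional Veronese curve}
\author{Claude}
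\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Badziahin proved that for $1/3\le\lambda\le 3/5$ the simultaneously
$\lambda$-well approximable points on the curve $(x,x^2,x^3)$ form a
set of Hausdorff dimension $(2-2\lambda)/(1+\lambda)$. We give a short
proof of this theorem. Its main part, the upper bound, is derived from
the Hessian of a binary cubic form and Minkowski's convex body theorem
in the plane.
\end{abstract}

{\footnotesize{\em Keywords}: simultaneous Diophantine approximation,
Veronese curve, Hausdorff dimension, binary cubic forms, Hessian

Math Subject Classification 2020: 11J13, 11J83, 11K55, 11E76}

\section{Introduction}

Given $\lambda>0$, let $S_n(\lambda)$ consist of those $\vx\in\RR^n$
for which the inequality
$$
\max_{1\le i\le n}|q_0x_i-q_i|<q_0^{-\lambda}
$$
has infinitely many solutions $\vq=(q_0,\ldots,q_n)\in\NN\times\ZZ^n$.
If $\CCC\subset\RR^n$ is a nondegenerate curve and $\lambda\ge 1/n$ is
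not too large, a volume heuristic predicts that $S_n(\lambda)\cap\CCC$
has Hausdorff dimension $\frac{2-(n-1)\lambda}{1+\lambda}$. One half of
this prediction is a theorem of Beresnevich~\cite[Theorem~7.2]{ber},
later extended to non-analytic curves in~\cite{bvvz}.

\begin{theoremb}\label{thb}
Let $\CCC\subset\RR^n$ be a connected analytic curve that lies in no
affine hyperplane, and let $\frac1n<\lambda<\frac{3}{2n-1}$. Then
$$
\dim(S_n(\lambda)\cap\CCC)\ge\frac{2-(n-1)\lambda}{1+\lambda}.
$$
\end{theoremb}

The opposite inequality was obtained for $\lambda$ close to $1/n$ by
Beresnevich and Yang~\cite{by} and by Schindler, Srivastava and
Technau~\cite{sst}. In~\cite{by} it is conjectured to hold up to
$\frac{3}{2n-1}$.

We are concerned with the Veronese curve
$\VVV_3=\{(x,x^2,x^3):x\in\RR\}$. Its parametrisation is locally
bi-Lipschitz, so we can work with the sets
$$
S_3(I,\lambda):=\{x\in I:(x,x^2,x^3)\in S_3(\lambda)\},
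$$
where $I\subset\RR$ is an interval of positive length. Badziahin
confirmed the prediction for $\VVV_3$, first for
$\lambda\le\frac12$ in~\cite{bad1} and then in the whole conjectured
range in~\cite{bad2}. The purpose of this note is to give a short proof
of the latter result.

\begin{theorem}[Badziahin]\label{th1}
If $\frac13\le\lambda\le\frac35$ then
$$
\dim S_3(I,\lambda)=\frac{2-2\lambda}{1+\lambda}.
$$
\end{theorem}

In view of Theorem~\ref{thb}, the difficulty is in the upper bound. The
proof in~\cite{bad1,bad2} covers the curve by boxes and studies their
successive minima. It attaches a cubic polynomial to every exceptional
box and goes through a long list of cases, most of them for
polynomials with a repeated root.

The work closest to ours is that of Badziahin and Shulga~\cite{bs},
who found the dimension for $\lambda\ge\frac35$. They regard $\vq$ as a
binary cubic form, bound the coefficients of its Hessian, and count the
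forms of non-zero discriminant one equivalence class at a time. We use
the same framework. Their count rests on the class number estimates of
Davenport~\cite{dav} and Hooley, and on coverings by sectors for two
model forms. They treat the forms of zero discriminant for
$\lambda\ge\frac35$, by parametrising lattices in the tangent subspaces
of $\VVV_3$. For smaller $\lambda$ they refer to~\cite{bad1,bad2}.

Our simplification comes from one more estimate: besides having small
coefficients, the Hessian almost vanishes at the point being
approximated. This settles the case of zero discriminant in a few
lines, for all $\lambda>\frac13$ and without counting the vectors
$\vq$. It also shows that the discriminant of the Hessian is never
negative. Hence every remaining form is a sum of two real cubes, and
such forms can be counted directly, with no appeal to class number
theorems. The device of building a polynomial that is small at $x$ from
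the Hankel matrix of $\vq$ is not new. It goes back to Davenport and
Schmidt~\cite{ds} and was applied to Veronese curves in~\cite{bb,bad1}.

The upper bound is proved in Sections~\ref{sec2}--\ref{sec4}. The lower
bound is taken from Theorem~\ref{thb}, as in~\cite{bad2}. Since that
theorem excludes the endpoints of the range, we supply them in
Section~\ref{sec5}.

By the countable stability of Hausdorff dimension, we may assume that
$I$ is compact. The notation $a\ll b$, or $b\gg a$, means that
$|a|\le cb$ with $c$ depending only on $I$ and $\lambda$. We write
$a\asymp b$ if $a\ll b\ll a$.

\section{Setup and sketch of the proof}\label{sec2}

{\bf Cubic forms.} To a vector $\vq\in\RR^4$ we attach the form
$$
F_\vq(s,t):=q_0s^3+3q_1s^2t+3q_2st^2+q_3t^3.
$$
The Hessian $\frac1{36}(F_{ss}F_{tt}-F_{st}^2)$ of $F=F_\vq$ is
$H_\vq(s,t)=As^2+Bst+Ct^2$, where
\begin{equation}\label{abc}
A=q_0q_2-q_1^2,\qquad B=q_0q_3-q_1q_2,\qquad C=q_1q_3-q_2^2.
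\end{equation}
We call $D_\vq:=B^2-4AC$ the discriminant. (The usual discriminant of
$F_\vq$ is $-27D_\vq$.) By the chain rule, for $g\in\GL_2(\RR)$,
\begin{equation}\label{cov}
F_\vr=F_\vq\circ g\quad\Longrightarrow\quad
H_\vr=(\det g)^2\,H_\vq\circ g,\qquad D_\vr=(\det g)^6D_\vq.
\end{equation}

We say that $F_\vq$ is integral if $\vq\in\ZZ^4$. The shift
$(s,t)\mapsto(s+at,t)$ replaces $\vq$ by
\begin{equation}\label{shift}
(q_0,\ q_1+aq_0,\ q_2+2aq_1+a^2q_0,\ q_3+3aq_2+3a^2q_1+a^3q_0).
\end{equation}
The integer shifts and the map $(s,t)\mapsto(-t,s)$ generate
$\SL_2(\ZZ)$, so this group acts on integral forms. Its orbits are
called classes. All forms in a class have the same discriminant.

\medskip
{\bf Dyadic blocks.} Until the end of Section~\ref{sec4} we fix
$\lambda>\frac13$. For $\vq\in\NN\times\ZZ^3$ let $J_\vq$ be the set of
$x\in I$ such that
\begin{equation}\label{approx}
|q_0x^i-q_i|<q_0^{-\lambda},\qquad i=1,2,3.
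\end{equation}
For $k\in\NN$, which we always assume to be large, put
$$
Q:=2^k,\qquad \delta:=Q^{-\lambda},\qquad M:=Q\delta=Q^{1-\lambda},
$$
$$
\DDD(k):=\{\vq\in\NN\times\ZZ^3:\ Q\le q_0<2Q,\ J_\vq\ne\emptyset\}.
$$
The sets $\DDD(k)$ are finite, therefore
\begin{equation}\label{limsup}
S_3(I,\lambda)=\limsup_{k\to\infty}\bigcup_{\vq\in\DDD(k)}J_\vq.
\end{equation}

\begin{lemma}\label{lem1}
If $\vq\in\DDD(k)$ and $x\in J_\vq$ then
$$
H_\vq(1,0)\ll M,\qquad H_\vq(-x,1)\ll\delta^2,\qquad 0\le D_\vq\ll M^2.
$$
\end{lemma}

\begin{proof}
By~\eqref{approx}, all coefficients of $F_\vq(s,t)-q_0(s+xt)^3$ are
$\ll\delta$. Hence $F_\vq(s-xt,t)=F_\ve(s,t)$, where $e_0=q_0$ and
$e_1,e_2,e_3\ll\delta$. By~\eqref{abc}, the coefficients $A,B,C$ of
$H_\ve$ satisfy
$$
A\ll M,\qquad B\ll M,\qquad C\ll\delta^2.
$$
By~\eqref{cov} we have $H_\ve(s,t)=H_\vq(s-xt,t)$, so $A=H_\vq(1,0)$
and $C=H_\vq(-x,1)$. This gives the first two bounds. Also
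$$
D_\vq=B^2-4AC=B^2+O(Q^{1-3\lambda}).
$$
For large $k$ the error term is less than $\frac12$ in absolute value.
Thus $D_\vq$ is the integer nearest to $B^2$, and
$0\le D_\vq\le2B^2\ll M^2$.
\end{proof}

The plan is now as follows. In Section~\ref{sec3} we show that only
$\ll M^2\log Q$ vectors in $\DDD(k)$ have $D_\vq>0$. In
Section~\ref{sec4} we show that if $D_\vq=0$ then $J_\vq$ lies very
close to a rational number with small denominator. These two facts
provide the required cover of~\eqref{limsup}.

\section{The case of positive discriminant}\label{sec3}

We start with the classical canonical form of a cubic.

\begin{lemma}\label{lem2}
Let $F$ be a real cubic form with Hessian $H$ and discriminant $D>0$,
and put $\Delta:=D^{1/6}$. There are real linear forms $U,V$ with
determinant $\pm\Delta$ such that
$$
F=U^3+V^3,\qquad H=\Delta^2UV.
$$
\end{lemma}

\begin{proof}
Since $D>0$, the form $H$ is a product of two independent real linear
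forms. So there is $g\in\GL_2(\RR)$ such that the Hessian of
$F_\vr:=F\circ g$ has coefficients $A=C=0$ and $B\ne0$. The identities
$$
Br_1=Cr_0+Ar_2,\qquad Br_2=Cr_1+Ar_3,
$$
which follow from~\eqref{abc}, give $r_1=r_2=0$. Taking real cube roots
of $r_0$ and $r_3$, we get $F=U^3+V^3$. The form $s^3+t^3$ has Hessian
$st$ and discriminant $1$, so the other claims follow from~\eqref{cov}.
\end{proof}

\begin{lemma}\label{lem3}
A class of discriminant $D>0$ contains $\ll1+MD^{-1/2}$ forms $F_\vq$
with $\vq\in\DDD(k)$.
\end{lemma}

\begin{proof}
Fix a form $F$ in the class and take $H,U,V,\Delta$ from
Lemma~\ref{lem2}. For each $\vq$ to be counted, choose
$g\in\SL_2(\ZZ)$ with $F_\vq=F\circ g$, and let $\vz$ be the first
column of $g$. Two matrices with the same first column differ by an
integer shift, which changes $q_1/q_0$ by that integer. Since
$q_1/q_0\ll1$ on $\DDD(k)$, each $\vz$ arises from $\ll1$ vectors
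$\vq$. It remains to count the vectors $\vz$, and by symmetry we only
consider those with $|V(\vz)|\le|U(\vz)|$.

We have $F(\vz)=q_0$ and $H(\vz)=H_\vq(1,0)$. By Lemma~\ref{lem1},
$$
Q\le U(\vz)^3+V(\vz)^3<2Q,\qquad U(\vz)V(\vz)\ll M\Delta^{-2}\le Q^{2/3}.
$$
The second relation gives $V(\vz)\ll Q^{1/3}$, and then the first gives
$|U(\vz)|\asymp Q^{1/3}$. Therefore
$$
\frac{V(\vz)}{U(\vz)}=\frac{U(\vz)V(\vz)}{U(\vz)^2}\ll M\Delta^{-2}Q^{-2/3}.
$$
Two distinct vectors $\vz,\vz'$ of this kind are linearly independent,
because both are primitive and $F$ is positive at both. Hence
$$
\left|\frac{V(\vz)}{U(\vz)}-\frac{V(\vz')}{U(\vz')}\right|
=\frac{\Delta\,|\det(\vz,\vz')|}{|U(\vz)U(\vz')|}\gg\Delta Q^{-2/3}.
$$
The last two estimates leave room for $\ll1+M\Delta^{-3}$ vectors $\vz$.
\end{proof}

The next lemma is a weak version of Davenport's estimate~\cite{dav}.
Since we can afford a logarithm, a crude reduction argument is enough.

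\begin{lemma}\label{lem4}
For $Z\ge1$, the number of classes with $0<D\le Z$ is $\ll Z\log2Z$.
\end{lemma}

\begin{proof}
Take a form $F=U^3+V^3$ in such a class. The parallelogram
$|U|,|V|\le\Delta^{1/2}$ has area $4$, so by Minkowski's theorem it
contains a primitive vector $\vz\in\ZZ^2$. Choose $g\in\SL_2(\ZZ)$ with
first column $\vz$. Then $F_\vr:=F\circ g$ satisfies
\begin{equation}\label{red}
|r_0|=|F(\vz)|\le2Z^{1/4},\qquad |r_0r_2-r_1^2|=|H(\vz)|\le Z^{1/2},
\qquad 0<D_\vr\le Z.
\end{equation}
The integer shifts~\eqref{shift} preserve these inequalities, so it
suffices to count their solutions $\vr\in\ZZ^4$ up to shifts.

Suppose that $r_0\ne0$. After a shift, $0\le r_1<|r_0|$. Given $r_0$
and $r_1$, the second inequality in~\eqref{red} allows
$\ll Z^{1/2}/|r_0|$ values of $r_2$. Given also $r_2$, we have
$D_\vr=r_0^2(r_3-\alpha)^2+\beta$ with $\alpha,\beta$ independent of
$r_3$. So $r_3$ lies in one of two intervals of length at most
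$Z^{1/2}/|r_0|$, and takes $\ll Z^{1/2}/|r_0|$ values. The number of
such $\vr$ is
$$
\ll\sum_{1\le|r_0|\le2Z^{1/4}}|r_0|\cdot\frac{Z}{r_0^2}\ll Z\log2Z.
$$

Suppose that $r_0=0$. Then $D_\vr=4r_1^3r_3-3r_1^2r_2^2$,
and~\eqref{red} gives $1\le|r_1|\le Z^{1/4}$. After a shift,
$0\le r_2<2|r_1|$. Given $r_1$ and $r_2$, there are $\ll Z/|r_1|^3$
values of $r_3$. The number of such $\vr$ is
$\ll\sum_{r_1\ne0}Z/r_1^2\ll Z$.
\end{proof}

\begin{proposition}\label{prop1}
The number of $\vq\in\DDD(k)$ with $D_\vq\ne0$ is $\ll M^2\log Q$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem1}, each such $\vq$ satisfies $Z/2<D_\vq\le Z$ for a
power of two $Z$ with $1\le Z\ll M^2$. By Lemmas~\ref{lem3}
and~\ref{lem4}, the total number is
$$
\ll\sum_Z(Z+MZ^{1/2})\log2Z\ll M^2\log Q.
$$
\end{proof}

{\bf Remark.} The same bound holds without the logarithm,
see~\cite[Theorem~2]{bs}. This makes no difference to the dimension.

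\section{The case of zero discriminant and the upper bound}\label{sec4}

\begin{lemma}\label{lem5}
Let $\vq\in\DDD(k)$, $D_\vq=0$ and $x\in J_\vq$. Then there are
$u\in\ZZ$ and $v\in\NN$ such that either
\begin{equation}\label{tangent}
v\ll M^{1/2}\quad\mbox{and}\quad\left|x-\frac uv\right|\ll\frac\delta v,
\end{equation}
or
\begin{equation}\label{oncurve}
v\ll Q^{1/3}\quad\mbox{and}\quad\left|x-\frac uv\right|<Q^{-1-\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $H_\vq$ is not identically zero. It has integer
coefficients and zero discriminant, so $H_\vq=m(vs+ut)^2$ for a
non-zero integer $m$ and coprime integers $u,v$ with $v\ge0$.
Lemma~\ref{lem1} gives
$$
v^2\le|H_\vq(1,0)|\ll M,\qquad (vx-u)^2\le|H_\vq(-x,1)|\ll\delta^2.
$$
For large $k$ the second bound excludes $(u,v)=(\pm1,0)$,
and~\eqref{tangent} follows.

If $H_\vq$ is identically zero, write $q_1/q_0=u/v$ in lowest terms.
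From $A=B=0$ in~\eqref{abc} we get $q_3=q_0u^3/v^3$. Hence
$v^3\mid q_0$, and~\eqref{oncurve} follows from~\eqref{approx} with
$i=1$.
\end{proof}

\begin{proposition}\label{prop2}
Let $\lambda>\frac13$ and $\theta:=\max\{2-2\lambda,\frac23\}$. Then
$\dim S_3(I,\lambda)\le\frac{\theta}{1+\lambda}$.
\end{proposition}

\begin{proof}
Take $\sigma$ with $\frac{\theta}{1+\lambda}<\sigma<1$ and put
$\eta:=(1+\lambda)\sigma-\theta>0$. We cover
$\bigcup_{\vq\in\DDD(k)}J_\vq$ by intervals and estimate the sum of the
$\sigma$-th powers of their lengths. Note that in Lemma~\ref{lem5}
there are $\ll v$ possible values of $u$ for each $v$.

The sets $J_\vq$ with $D_\vq\ne0$ and the intervals~\eqref{oncurve}
have diameter at most $2Q^{-1-\lambda}$. By Proposition~\ref{prop1},
they contribute
$$
\ll(M^2\log Q+Q^{2/3})\,Q^{-(1+\lambda)\sigma}\ll Q^{-\eta}\log Q.
$$
By Lemma~\ref{lem5}, the rest of the union is covered by the
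intervals~\eqref{tangent}. They contribute
$$
\ll\sum_{1\le v\ll M^{1/2}}v\left(\frac\delta v\right)^\sigma
\ll\delta^\sigma M^{1-\sigma/2}
=Q^{\frac{2-2\lambda-(1+\lambda)\sigma}{2}}\le Q^{-\eta/2}.
$$
Both bounds are summable over $Q=2^k$. By the Hausdorff--Cantelli lemma,
the set~\eqref{limsup} has dimension at most $\sigma$.
\end{proof}

For $\lambda\le\frac35$ we have $\theta=2-2\lambda$. So
Proposition~\ref{prop2} and Theorem~\ref{thb} prove Theorem~\ref{th1}
for $\frac13<\lambda<\frac35$.

\section{The lower bound at the endpoints}\label{sec5}

The set $S_3(I,\frac13)$ contains $S_3(I,\lambda)$ for every
$\lambda>\frac13$, so its dimension is $1$. Only the lower bound for
$\lambda=\frac35$ is left. It is a case of the following result of
Badziahin and Shulga~\cite[Theorem~3]{bs}, which we prove for
completeness. As they do, we build a Cantor set from rational points
on the tangents to $\VVV_3$. The vectors~\eqref{tanvec} below also occur
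in~\cite{bad2}.

\begin{proposition}\label{prop3}
If $\frac35\le\lambda<1$ then
$\dim S_3(I,\lambda)\ge\frac{2-2\lambda}{1+\lambda}$.
\end{proposition}

We use a standard estimate~\cite[Example~4.6]{fal}. Let
$E_0\supset E_1\supset\cdots$ be finite unions of disjoint closed
intervals whose lengths tend to zero. Suppose that each interval of
$E_{i-1}$ contains at least $m_i\ge2$ intervals of $E_i$, separated by
gaps of length at least $\epsilon_i$, where
$0<\epsilon_{i+1}<\epsilon_i$. Then
\begin{equation}\label{falc}
\dim\bigcap_iE_i\ge\liminf_{i\to\infty}
\frac{\log(m_1\cdots m_{i-1})}{-\log(m_i\epsilon_i)}.
\end{equation}

\begin{proof}
Put $\mu:=\frac{1+\lambda}{1-\lambda}\ge4$. Let $\xi=u/v\in I$ be a
reduced fraction, let $w\in\NN$ satisfy $v\mid uw+3$, and put
$h:=(vw)^{-1}$. The integer vector
\begin{equation}\label{tanvec}
\vq=\left(v^2w,\ v(uw+1),\ u(uw+2),\ \frac{u^2(uw+3)}{v}\right)
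\end{equation}
has $q_i=q_0(\xi^i+i\xi^{i-1}h)$ for $i=1,2,3$. If $|x-\xi-h|\le h^2$
then $q_0x^i-q_i\ll q_0h^2=1/w$. As
$\mu-1=\frac{2\lambda}{1-\lambda}$, there is a constant
$K=K(I,\lambda)\ge1$ such that all these $x$ satisfy~\eqref{approx}
whenever $w\ge Kv^{\mu-1}$.

Let $E_0:=I$. Suppose that $E_{2j-2}$ consists of intervals of a common
length $\ell_{j-1}$. Choose $R=R_j$ sufficiently large in terms of $j$
and $E_{2j-2}$, in particular so that $\ell_{j-1}=R_j^{o(1)}$ as
$j\to\infty$. Put $W:=K(2R)^{\mu-1}$.

The left half of each interval of $E_{2j-2}$ contains
$\gg\ell_{j-1}R^2$ reduced fractions $\xi=u/v$ with $R\le v\le2R$, and
they are at least $(2R)^{-2}$ apart. Let $E_{2j-1}$ consist of the
corresponding intervals $[\xi,\,\xi+2(RW)^{-1}]$.

For each of these fractions there are $\gg W/R$ integers $w\in[W,2W]$
with $v\mid uw+3$. They form a progression with difference $v$, so the
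numbers $h=(vw)^{-1}$ are at least $(2W)^{-2}$ apart. Let $E_{2j}$
consist of the intervals $[\xi+h,\,\xi+h+\ell_j]$, where
$\ell_j:=(4RW)^{-2}\le h^2$.

Every point of $E_{2j}$ satisfies~\eqref{approx} for some $\vq$ with
$q_0\ge R_j$, so $\bigcap_iE_i\subset S_3(I,\lambda)$. We have
$\ell_j\asymp R_j^{-2\mu}$, and we can take
$$
m_{2j-1}\asymp\ell_{j-1}R_j^2,\qquad\epsilon_{2j-1}\asymp R_j^{-2},
\qquad m_{2j}\asymp R_j^{\mu-2},\qquad\epsilon_{2j}\asymp R_j^{2-2\mu}.
$$
Consequently,
\begin{align*}
m_1\cdots m_{2j-1}&\ge R_j^{2+o(1)},&
m_{2j}\epsilon_{2j}&\asymp R_j^{-\mu},\\
m_1\cdots m_{2j}&\ge R_j^{\mu+o(1)},&
m_{2j+1}\epsilon_{2j+1}&\asymp R_j^{-2\mu}.
\end{align*}
By~\eqref{falc}, the dimension is at least
$\min\{\frac2\mu,\frac12\}=\frac{2-2\lambda}{1+\lambda}$.
\end{proof}

This finishes the proof of Theorem~\ref{th1}.

\medskip
{\bf Remark.} The vectors $(v^3,v^2u,vu^2,u^3)$ and the
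Jarn\'ik--Besicovitch theorem give
$\dim S_3(I,\lambda)\ge\frac{2}{3(1+\lambda)}$. Together with
Theorem~\ref{th1} and Propositions~\ref{prop2} and~\ref{prop3}, this
also recovers the main result of~\cite{bs}:
$$
\dim S_3(I,\lambda)=\max\left\{\frac{2-2\lambda}{1+\lambda},\,
\frac{2}{3(1+\lambda)}\right\}\qquad\mbox{for all }\lambda\ge\frac13.
$$

\end{document}
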